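# Fractional Branes in Asymmetric Orbifolds from Noncommutative Instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct D-branes with twisted Ramond–Ramond charge in asymmetric orbifolds of $T^4$. A twist with different left and right angles moves every flat brane, whatever its gauge flux. We show that it nevertheless fixes certain bound states of two flat branes, namely noncommutative $U(1)$ instantons. From these fractional branes we build a probe whose moduli space is a K3 surface. This determines the charge lattice and the BPS spectrum of all seven cyclic asymmetric orbifolds of K3 type, including the four quasicrystalline ones. As an application we compute an explicit basis of the charge lattice of the $\mathbb Z_5$ quasicrystal.

## 1. Introduction

Asymmetric orbifolds [1] act differently on left- and right-movers, and so they change the boundary conditions of open strings. Blumenhagen, Görlich, Körs and Lüst [2] showed on products of two-tori that an asymmetric rotation turns an ordinary D-brane into one with constant gauge flux and noncommutative world-volume. Orbits of such flat branes give D-branes of the orbifold. It is natural to ask whether they account for all its Ramond–Ramond (RR) charges.

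The difficulty lies in the twisted sectors, as was stressed in [3]. An elementary brane couples to a twisted sector only if the twist fixes it, and absence of anomalies does not guarantee that such a brane exists [4]. Twisted branes have been found in special models with enhanced chiral symmetry or a dual geometric description [3,5]; see also [6]. For quasicrystalline orbifolds [7] much less is known. The $\mathbb Z_5$ model was identified as a K3 sigma model by closed string and lattice arguments [8,9]. The recent $\mathbb Z_{12}$ orientifolds of [10] are built from orbits of flat branes. We know of no construction of a brane charged under a quasicrystalline twist.

A related question was raised by Beckmann and Oberdieck [11, Question 1.5]. They ask whether the B-branes of a supersymmetric orbifold of an abelian or K3 surface always form the derived category of another such surface, possibly twisted. They prove this when a suitable moduli space of stable objects has a two-dimensional fixed component.

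In this paper we address both questions for $T^4$. Flat branes do not suffice: in the $\mathbb Z_5$ model they span only 4 of the 24 charges. However, a twist that permutes flat branes can fix their bound state. The invariant bound states are the $U(1)$ instantons of noncommutative gauge theory [12], and they are the missing fractional branes. They also lead to a positive answer to the question of [11] for a class of abelian and nonabelian orbifold groups.

Throughout we use the standard identification of B-branes with objects of the derived category, of BPS branes with Bridgeland semistable objects, and of orbifold branes with equivariant objects [13]. Within this framework our results are exact. We do not obtain the boundary states in closed form.

Section 2 describes the models and collects the results we use. Section 3 constructs the invariant branes. Section 4 derives the complete D-brane content, and section 5 works out the $\mathbb Z_5$ example.

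## 2. D-branes on asymmetric four-tori

### 2.1. The tori and their twists

Let $\Gamma$ be the Narain lattice of the ${\cal N}=(4,4)$ sigma model on $T^4$. Translations and shifts of Wilson lines form the doubled torus $X=V/\Gamma$, where $V=\Gamma\otimes\mathbb R$. The symmetries commuting with the superconformal algebra form an extension of a finite point group $G_0\subset SU(2)_L\times SU(2)_R$ by $X$ [9]. The space $V=V_L\oplus V_R$ is a sum of two doublets, on which $g\in G_0$ has eigenvalues $e^{\pm2\pi i r_L}$ and $e^{\pm2\pi i r_R}$.

The even RR charges $u=(r,\ell,s)$ form the unimodular lattice $\Lambda=H^{\rm even}(T^4,\mathbb Z)$, with $u^2=\ell^2-2rs$. The model determines a positive four-plane $\Pi\subset\Lambda\otimes\mathbb R$, fixed pointwise by $G_0$. If $\pi$ is the projection to $\Pi$, the BPS tension is proportional to $|\pi(u)|$. On $\Pi^\perp$ the eigenvalues of $g$ are $e^{2\pi i(\pm r_L\pm r_R)}$.

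Volpato [9] showed that exactly six models have a non-geometric point group. In them $\Lambda\cap\Pi^\perp=C(-1)$, where $C$ is one of the root lattices

$$D_4,\quad A_4,\quad A_3A_1,\quad A_2^2,\quad A_2A_1^2,\quad A_1^4,$$

and $G_0/\pm1$ is the even Weyl group of $C$. The lattice $R=\Lambda\cap\Pi$ has the same discriminant form as $C$. Each of these lattices is alone in its genus [14], so $R\cong C$. Unimodularity gives $\pi(\Lambda)=R^*$.

We call a root *isolated* if it spans an $A_1$ factor. We work with the first five models, which have non-isolated roots.

A twist with $r_L\neq\pm r_R$ acts on $C$ without fixed vectors, so its invariant lattice is $R$. List the Weyl group elements of this kind and their two lifts $\pm g$, and discard the chiral twists with $r_L=0$ or $r_R=0$. Up to exchanging left and right and changing the generator, this leaves table 1.

| order $N$ | $(r_L,r_R)$ | $R$ | non-isolated roots | $\det_\Gamma(1-g)$ | $\kappa(g)$ |
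|---|---|---|---|---|---|
| 4 | $(1/4,1/2)$ | $D_4$ | 24 | 64 | 4 |
| 6 | $(1/6,1/3)$ | $D_4$ | 24 | 9 | 2 |
| 6 | $(1/6,1/2)$ | $A_2^2$ | 12 | 16 | 3 |
| 5 | $(1/5,2/5)$ | $A_4$ | 20 | 25 | 3 |
| 10 | $(1/10,3/10)$ | $A_4$ | 20 | 1 | 1 |
| 8 | $(1/8,3/8)$ | $A_3A_1$ | 12 | 4 | 2 |
| 12 | $(1/12,5/12)$ | $A_2A_1^2$ | 6 | 1 | 2 |

**Table 1:** *Cyclic asymmetric orbifolds of K3 type. The last four are quasicrystalline. The number $\kappa$ is defined in (3.3).*

Since $1-g$ is invertible on $V$, all lifts of $g$ are conjugate under $X$, and shifts play no role. Each orbifold has 4 untwisted and 20 twisted RR ground states [8,9].

### 2.2. Flat branes

A flat brane glues the left- and right-moving currents by a matrix $M\in O(4)$, which encodes its directions and gauge flux. A twist acts by

$$M\to g_L\,M\,g_R^{-1}.\tag{2.1}$$

On a two-torus this is the transformation found in [2]. It has a fixed point only if $g_L$ and $g_R$ are conjugate, that is, if $r_L=\pm r_R$.

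A twist from table 1 therefore permutes the constituents of any superposition of flat branes without fixing one of them. Its trace on the open strings vanishes, and the superposition does not couple to the $g$-twisted sector. For $N=5$ this applies to every twisted sector.

### 2.3. BPS branes

Choose a rational two-plane $\Omega\subset\Pi$. The lattice $\Lambda\cap\Omega^\perp$ is indefinite of rank six, and its discriminant group has at most two generators. It therefore contains a hyperbolic plane [15], which we identify with $H^0\oplus H^4$.

In this duality frame the torus is an abelian surface $A$ with period $\Omega$, and $X=A\times\hat A$. The B-branes form $D^b(A)$ and have charges orthogonal to $\Omega$. The central charge $Z$ is the projection to $\Pi\cap\Omega^\perp\cong\mathbb C$. We call the stability condition $\sigma$. An element $x\in X$ acts by a translation and a flat twist, denoted $t_x$.

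We use three groups of known results.

**(a) Symmetries.** Every holomorphic isometry of $A\times\hat A$ is induced by an autoequivalence of $D^b(A)$. This is unique up to $X$ and shifts, and acts on $\Lambda$ in the spinor representation [16]. The central charge determines $\sigma$ up to an even shift [17, Theorem 15.2]. Hence every $h\in G_0$ has a lift $\Phi_h$ fixing $\sigma$ and $\Pi$. It is unique up to $X$ and satisfies $\Phi_h t_x\Phi_h^{-1}=t_{hx}$.

**(b) Moduli spaces.** Let $u\perp\Omega$ be primitive with $u^2\ge0$, and suppose all semistable objects of charge $u$ are stable. Then their moduli space $M(u)$ is nonempty, connected, smooth and projective of dimension $u^2+2$ [18]. For $u^2=0$ it is a single $X$-orbit of shifted semi-homogeneous sheaves, which are flat branes [19].

**(c) Orbifolds** [11]. Suppose $H\subset G_0$ is lifted to an action on $D^b(A)$ fixing $\sigma$.

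- The equivariant category ${\cal D}_H$ is indecomposable and has Serre functor $[2]$.
- An object is semistable exactly when its underlying object in $D^b(A)$ is.
- Semistable objects of fixed underlying charge form a stack of finite type. Those of fixed orbifold charge have a proper good moduli space.
- Families over smooth projective varieties define Fourier–Mukai functors with both adjoints.

The open string index with $h$ inserted and the intersection form of the orbifold are

$$\chi_h(E,F)=\sum_i(-1)^i\,{\rm tr}\big(h\,|\,{\rm Ext}^i(E,F)\big),\qquad \langle E,F\rangle=-\frac1{|H|}\sum_{h\in H}\chi_h(E,F).\tag{2.2}$$

In the closed string channel, $\chi_h$ is the overlap of the $h$-twisted RR charges.

## 3. Asymmetric rotations and noncommutative instantons

A flat brane has a null charge, while the invariant lattice $R$ is positive definite. We therefore consider the shortest vectors of $R$. Fix a non-isolated root $v$ and choose $\Omega\perp v$.

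### 3.1. The instanton moduli space

Suppose a semistable object of charge $v$ were not stable. It would have a factor of charge $u$ with $\pi(u)=tv$ and $0<t<1$. Since $v$ is not isolated, there is a root $w$ with $v\cdot w=1$. Then $t=u\cdot w$ is an integer, a contradiction. By (b), $M(v)$ is a smooth connected fourfold.

We recall why $X$ acts freely on it [19]. Write $v=(r,\ell,s)$ and suppose $x=(a,b)\in A\times\hat A$ fixes an object of this charge. Invariance of its determinant, and of the determinant of its Fourier transform, gives

$$\lambda(a)+rb=0,\qquad sa+\hat\lambda(b)=0.\tag{3.1}$$

Here $\lambda:A\to\hat A$ and $\hat\lambda:\hat A\to A$ are the homomorphisms defined by $\ell$. Both their compositions equal $\ell^2/2$. Eliminating $a$ or $b$ yields $(\ell^2/2-rs)\,x=0$, and since $v^2=2$ we get $x=0$.

As $X$ also has dimension four, it acts simply transitively. For any $E\in M(v)$,

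$$M(v)=\{t_xE\}\cong X.\tag{3.2}$$

### 3.2. Invariant instantons

Each $\Phi_h$ preserves $\sigma$ and $v$, so it maps $E$ to a point of $M(v)$. By (3.2), exactly one lift of $h$ fixes $E$. By uniqueness, these lifts form a copy of $G_0$.

This copy has no anomaly. To see this, choose isomorphisms $E\to\Phi_hE$. The isomorphisms $\Phi_h\Phi_{h'}\to\Phi_{hh'}$ are unique up to scalars, which we fix by requiring compatibility on $E$. A failure of associativity would be a scalar. It can be evaluated on $E$, where it equals one. So $G_0$ acts on $D^b(A)$, and $E$ is equivariant.

The identification (3.2) intertwines this action with the linear action on $X$. The groups ${\rm Ext}^{0},{\rm Ext}^{1},{\rm Ext}^{2}$ of $E$ with itself are therefore the representations $\mathbb C,V,\mathbb C$. This gives

$$\kappa(h):=\chi_h(E,E)=2-2\cos2\pi r_L-2\cos2\pi r_R.\tag{3.3}$$

For every subgroup $H\subset G_0$ and every irreducible representation $\rho$ of $H$, we obtain a stable orbifold brane $E_\rho=E\otimes\rho$. These branes satisfy

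$$\dim{\rm Ext}^1(E_\rho,E_{\rho'})=n_{\rho\rho'}:=\dim{\rm Hom}_H(\rho,V\otimes\rho'),\qquad\langle E_\rho,E_{\rho'}\rangle=n_{\rho\rho'}-2\delta_{\rho\rho'}.\tag{3.4}$$

Now let $g$ be a twist from table 1. The invariant points of $M(v)$ are the solutions of $(1-g)x=0$, and each carries $N$ equivariant structures. The resulting branes are rigid, because $V$ has no invariant vector. They carry $g$-twisted charge, because $\kappa(g)\ne0$. Their tension is minimal, because the underlying charge of any BPS brane of the orbifold is a nonzero vector of $R$.

This is our first result.

> *In each of the five models, every non-isolated root $v$ is the charge of a stable BPS brane that is invariant under an anomaly-free lift of the whole point group. Each orbifold of table 1 has exactly $N\det_\Gamma(1-g)$ BPS branes with underlying charge $v$. They are rigid, have minimal tension, and couple to the $g$-twisted sector.*

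The $\mathbb Z_4$ orbifold provides an independent check. It is equivalent to the geometric $\mathbb Z_2$ orbifold of the $D_4$ torus [20]. There the lightest branes are flat fractional branes. They have $24\cdot8$ possible null charges, 16 fixed positions and 2 signs, which gives 6144 branes. Our count is $24\cdot4\cdot64=6144$.

The first statement also applies to the group $\mathbb Z_3\times\widehat{\mathbb Z}_3$ studied in [2], which acts on the $A_2^2$ model. By (2.1) no flat brane is invariant under that whole group, but $E$ is.

### 3.3. Instantons as bound states of flat branes

The brane $E$ can be built directly from flat branes. Write $v=\epsilon_1-\epsilon_2$, where the $\epsilon_i$ are weights of the defining representation of the factor $A_{n\geq2}$ or $D_4$ containing $v$.

The lattice $\Lambda$ is glued from $R^*$ and $C^*(-1)$, with norms matching modulo 2. Every class in $C^*/C$ has a representative of norm less than 2. Hence $\epsilon_1$ lifts to a null vector $e\in\Lambda$. Then $e'=v-e$ is null too, with $e\cdot e'=1$ and $\pi(e')=-\epsilon_2$.

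Take $\Omega$ orthogonal to $\epsilon_1$ and $\epsilon_2$. All central charges then lie in the lattice with basis $Z(e),Z(e')$. Let $P,P'$ be stable flat branes with these two charges, ordered so that their phases obey $0<\phi(P')-\phi(P)<1$. Only ${\rm Ext}^1(P',P)$ and ${\rm Ext}^2(P',P)$ can be nonzero. Since $e\cdot e'=1$, there is a non-split extension

$$P\longrightarrow F\longrightarrow P'.\tag{3.5}$$

Its stability follows from an argument familiar from bundles on elliptic curves. The Harder–Narasimhan polygon of $F$ lies in the triangle with vertices $0,Z(P'),Z(F)$, which contains no other lattice point. If $F$ were unstable, it would thus have a stable quotient $Q$ with the central charge and phase of $P$. The composite $P\to Q$ cannot vanish, since ${\rm Hom}(P',Q)=0$. It would then be an isomorphism and would split (3.5).

So $F$ is stable, and after a translation $F=E$. Applying $\Phi_h$ shows that *the rotated pair $\Phi_hP,\Phi_hP'$ condenses to the same brane as the original pair.* Such presentations by semi-homogeneous sheaves are studied in [19].

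In the frame where $e$ and $e'$ are the D0- and D4-brane charges, $E$ is a single $U(1)$ instanton. The two constituents are not mutually BPS, because $\epsilon_1$ and $-\epsilon_2$ are not parallel. This is the situation of [12], in which noncommutativity resolves the point-like instanton.

Isolated roots occur for $N=8$ and $12$, and we will need one brane for each of them. If $v$ is isolated, then $v/2\in R^*$ lifts to a null vector $e=(v/2,y)$ with $y^2=1/2$. So $2y$ is an isolated root of $C$, on which $g$ acts by $-1$. Hence $e+ge=v$ and $g^2e=e$.

Since $1-g^2$ is surjective on $X$, some flat brane $P\in M(e)$ is invariant under $g^2$. A simple object invariant under a cyclic group admits an equivariant structure. Thus $P\oplus\Phi_gP$ is an orbifold brane with underlying charge $v$.

## 4. The complete D-brane content

For a geometric orbifold, the resolved space is the moduli space of a D0-brane made from fractional branes [21]. Here no geometric D0-brane is available, so we assemble a probe from the instantons. Let $H\subset G_0$ be any subgroup not contained in $\{\pm1\}$, lifted as in section 3.2. The two excluded cases are the torus and the Kummer surface.

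### 4.1. A D0-brane probe

We first show that the graph with adjacency matrix $n_{\rho\rho'}$ contains an affine Dynkin diagram as a full subgraph. Let $H_L$ and $H_R$ be the images of $H$ in the two $SU(2)$ factors.

Suppose $H\to H_L$ has a nontrivial kernel. This kernel has no invariants in $V_R$. So $V_R$ contributes no edges between representations of $H_L$, and these span the McKay graph of $H_L$, which is affine. For trivial $H_L$ it is a single node with $n=2$. The same argument applies with left and right exchanged.

Otherwise both projections are injective and $|H|>2$. Then $V_L$ and $V_R$ define two connected graphs on the same nodes, without loops or multiple edges. If they share an edge, that edge gives $\hat A_1$. If they do not, their union contains a cycle, and a shortest cycle is a full subgraph $\hat A_m$.

Call the branes on this affine diagram $E_0,\dots,E_m$, with $E_0$ an extending node. Let $\delta$ be the minimal imaginary root, so that $\delta^2=0$ and $E_0$ occurs once in $\delta$. The $E_i$ are simple objects in the finite length category ${\cal A}$ of semistable orbifold branes of their phase.

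We now build $Y\in{\cal A}$ of charge $\delta$ whose only simple subobject is $E_0$. Start from $Y=E_0$. Its charge is $\delta-\beta$, with $\beta$ the highest root of the finite diagram. As long as $\beta\ne0$, there is an $i\ge1$ such that $\langle\delta-\beta,E_i\rangle>0$ and $\beta-[E_i]$ is a positive root or zero. Then ${\rm Ext}^1(E_i,Y)\neq0$, and we replace $Y$ by a non-split extension. This creates no new simple subobject, since one would split the extension. The process ends at $\beta=0$.

The charges $[E_i]$ are linearly independent: a relation would be a multiple of $\delta$, but $Z(\delta)\ne0$. We can therefore choose Fayet–Iliopoulos parameters, that is, a rational linear function $\theta$ on the charges, with

$$\theta(\delta)=0,\qquad\theta(E_i)>0\quad(i\ge1).\tag{4.1}$$

Following King [22], an object of ${\cal A}$ with $\theta=0$ is $\theta$-semistable if all its subobjects have $\theta\le0$. It is $\theta$-stable if the inequality is strict for proper nonzero subobjects. Every proper nonzero quotient of $Y$ is composed of $E_i$ with $i\geq1$, so $Y$ is $\theta$-stable.

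### 4.2. The moduli space of the probe

By (c), objects of ${\cal A}$ no heavier than $Y$ have only finitely many charges. Choose $\theta$ generic, so that among these it vanishes only on multiples of $\delta$. Let $t\delta$ be the smallest positive multiple carried by a $\theta$-semistable object. All $\theta$-semistable objects of that charge are then $\theta$-stable. Let $S$ be a connected component of their moduli space.

*$S$ is proper.* The stack of all objects of ${\cal A}$ of charge $t\delta$ has a proper good moduli space, by (c). Write $\theta=\langle T,\cdot\rangle$ for a rational combination $T$ of branes. Then $\theta$-semistability is semistability for the corresponding determinant line bundle. The semistable locus of such a line bundle has a good moduli space that is projective over the original one [22].

*$S$ is a smooth surface.* For $U\in S$, Serre duality and $\delta^2=0$ give dimensions $1,2,1$ for ${\rm Ext}^{0,1,2}(U,U)$. Near $U$ these groups are computed by a complex of vector bundles of ranks $1,2,1$. The first differential vanishes because the identity is closed, and the second vanishes by duality. So the cotangent sheaf of $S$ is locally free of rank two, which in characteristic zero implies smoothness.

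A smooth proper surface is projective. The universal family is twisted by a Brauer class $\alpha$ and defines a functor

$$\Psi:D^b(S,\alpha)\to{\cal D}_H.$$

*$\Psi$ is an equivalence.* This step follows [21,11]. Distinct $\theta$-stable objects $U,U'$ have ${\rm Hom}=0$. They have ${\rm Ext}^2=0$ by duality, and then ${\rm Ext}^1=0$ because $\delta^2=0$. By the Bondal–Orlov–Bridgeland criterion [23,11], $\Psi$ is fully faithful.

Since $\Psi$ has both adjoints, its image is part of a semiorthogonal decomposition. The Serre functor $[2]$ makes this decomposition orthogonal. As ${\cal D}_H$ is indecomposable, the image is everything.

In particular $t=1$ and $Y\in S$. Otherwise $Y$ would be orthogonal to every point of $S$, which is impossible for a nonzero object.

The Serre functor shows that $S$ has trivial canonical bundle, so it is a K3 or an abelian surface. Twisted abelian surfaces have no nonzero rigid objects [24]. If $H_L$ and $H_R$ are both nontrivial, then $E$ is rigid in ${\cal D}_H$. We have reached our second result.

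> *For every such $H$, the B-branes of the orbifold form the category $D^b(S,\alpha)$, where $S$ is the moduli space of the probe $Y$. If $H$ acts nontrivially on both left- and right-movers, $S$ is a K3 surface.*

For purely chiral $H$ the equivalence also follows directly from [11, Theorem 1.1]. In the other cases the fixed points of $H$ on $M(v)$ are isolated, and the probe supplies the required surface.

### 4.3. The BPS spectrum

Assume $S$ is a K3 surface, and let $\widetilde H$ be its twisted Mukai lattice. This is unimodular of signature $(4,20)$, and its algebraic part is the lattice of B-brane charges [24].

Summing over images and forgetting the equivariant structure are adjoint Fourier–Mukai functors. They induce adjoint integral Hodge maps

$${\rm Ind}:\Lambda\to\widetilde H,\qquad{\rm Res}:\widetilde H\to\Lambda,\qquad{\rm Res}\circ{\rm Ind}=\sum_{h\in H}h.\tag{4.2}$$

The central charge of the orbifold is the pairing with the positive plane ${\rm Ind}(\Pi\cap\Omega^\perp)$. Its kernel on algebraic charges is therefore negative definite. Its values are discrete, and stable objects satisfy $q^2\ge-2$. Together these facts bound the norm of a stable charge by a constant times $|Z(q)|$. This is the support property, so the stability condition can be deformed freely [17].

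Normalize $Z(\delta)>0$ and deform $Z$ to $Z+i\varepsilon\theta$. For small $\varepsilon>0$, stability of objects of charge $\delta$ becomes $\theta$-stability. All points of $S$ are then stable with the same phase. This persists under a small generic perturbation, after which $Z$ vanishes on no class of square $-2$. Such a stability condition lies in the distinguished component [17,24], and hence so does that of the orbifold.

For generic stability conditions in this component, a primitive algebraic charge $q$ is carried by a stable object exactly when $q^2\geq-2$. The moduli space is then smooth and projective of dimension $q^2+2$ [25, Theorem 2.15]. Semistability is a closed condition, so existence persists at the orbifold point.

Thus *every nonzero B-type charge with $q^2\ge-2$ is carried by a BPS brane, and every stable BPS brane obeys this bound.* Away from generic stability conditions, the brane may be only marginally bound.

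### 4.4. The charge lattice

We now specialize to table 1 and combine the different choices of $\Omega$. Let $L$ be the lattice of RR charges of all D-branes of the orbifold. It has rank at most 24, and it is integral because intersection numbers are open string indices. The untwisted part of a charge $q$ is ${\rm Res}\,q\in R$, and it contributes $({\rm Res}\,q)^2/N$ to $q^2$.

By (4.2), ${\rm Res}\circ{\rm Ind}=N\pi$. Also ${\rm Ind}$ factors through $\pi$, since ${\rm Ind}\circ g={\rm Ind}$. Hence ${\rm Ind}\,\Lambda\cong R^*(N)$, which has determinant $N^4/\det R$.

Let $k$ be the index of ${\rm Ind}\,\Lambda$ in its primitive closure. Its orthogonal complement $K=\ker{\rm Res}$ is negative definite of rank 20, with

$$\det K=\frac{N^4}{k^2\det R}.$$

The lattice $K$ is orthogonal to the period ${\rm Ind}\,\Omega$. It therefore consists of B-brane charges, all purely twisted.

Add to $K$ one brane for each of the four simple roots of $R$, as constructed in section 3. The resulting sublattice of $L$ has rank 24 and determinant

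$$\det K\cdot\frac{\det R}{N^4}=\frac1{k^2}.\tag{4.3}$$

Integrality forces $k=1$. The sublattice is thus unimodular and equals $L$. It is even because its generators have even square.

Moreover, $k=1$ means that ${\rm Res}$ maps $\widetilde H$ onto $R$. So the B-brane charges fill all of $L\cap\Omega^\perp$. For any $q\in L$ we can choose $\Omega$ orthogonal both to ${\rm Res}\,q$ and to a non-isolated root, and then apply section 4.3. This gives our third result.

> *In every orbifold of table 1, the branes constructed above generate the full charge lattice $\Gamma^{4,20}$. Every nonzero charge with $q^2\ge-2$ is carried by a BPS brane.*

If ${\rm Res}\,q$ is primitive in $R$, the brane cannot split into factors of equal phase. It is then stable, with a smooth moduli space of complex dimension $q^2+2$. For $N=5$ we find ${\rm Ind}\,\Lambda=A_4^*(5)$, in agreement with the lattice analysis of [8].

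## 5. The $\mathbb Z_5$ quasicrystal

In this model the fractional instantons alone generate all charges. We show this by a computation independent of section 4. Set $\zeta=e^{2\pi i/5}$, $\tau=(1+\sqrt5)/2$ and $\tau'=1-\tau$.

### 5.1. Intersection numbers

The fixed points of $g$ on $X$ form $\mathbb F_5^2$. Translations by them act on the five $g$-twisted RR ground states through the irreducible representation of a Heisenberg group [1,8],

$$U_pU_q=\zeta^{\omega(p,q)}U_{p+q}.$$

Here $\omega$ is a nondegenerate alternating form. The phases are normalized so that conjugation by $-1\in G_0$ sends $U_p$ to $U_{-p}$.

Let $\psi$ be the twisted charge of $E$, and put $\psi_p=U_p\psi$. The 125 fractional branes with underlying charge $v$ have twisted charges $\zeta^j\psi_p$. Their indices $\chi_g$ follow from

$$(\psi_p,\psi_q)=\zeta^{-\omega(p,q)}f(q-p),\qquad f(p)=(\psi,U_p\psi),\qquad f(0)=3.\tag{5.1}$$

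We now determine $f$. For $p\ne0$ the branes $E$ and $t_pE$ are distinct and stable with equal phase. Only ${\rm Ext}^1$ is nonzero, and it has dimension $v^2=2$. So $-f(p)$ is a sum of two fifth roots of unity. Invariance of $E$ under $-1$ makes $f$ even and real. Therefore

$$f(p)=-(\zeta^a+\zeta^{-a})\in\{-2,\ \tau',\ \tau\},\qquad\text{for }a=0,1,2\text{ respectively}.$$

The point group is binary icosahedral [9]. It contains an element $\iota$ with $\iota g\iota^{-1}=g^{-1}$ and $\iota^2=-1$, which also fixes $E$. Since $\iota$ exchanges the sectors $g$ and $g^{-1}$, it reverses $\omega$ and gives $f(\iota p)=\overline{f(p)}=f(p)$.

On $\mathbb F_5^2$ we thus have $\det\iota=-1$ and $\iota^2=-1$, which forces $\iota=\pm2$. So $f$ takes a constant value $f_l$ on the nonzero points of each of the six lines $l$.

The sum of the $U_p$ along a line is five times a projector. Hence $3+4f_l\ge0$, which excludes $f_l=-2$. Schur orthogonality gives $\sum_p|f(p)|^2=5\cdot3^2$, that is, $\sum_lf_l^2=9$. As $\tau^2+\tau'^2=3$, three lines have $f_l=\tau$ and three have $f_l=\tau'$.

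Choose a basis $x,y$ such that $x$, $y$ and $x+y$ span the three $\tau$-lines, and let $\eta=\zeta^{\omega(x,y)}$. The vectors $(\psi_x-\psi_{-x})/\sqrt2$ and $(\psi_y-\psi_{-y})/\sqrt2$ have norm squared $3-\tau$ and overlap $\bar\eta\tau'-\eta\tau$. Their Gram determinant is

$$D_-=(3-\tau)^2-(3+\eta^2+\bar\eta^2).\tag{5.2}$$

This is negative for $\eta=\zeta^{\pm2}$, so $\eta=\zeta^{\pm1}$. Exchanging $x$ and $y$ if necessary, we have $\omega(x,y)=1$. Now (5.1) is completely determined.

The indices $\chi_{g^n}$, $n=2,3,4$, are the Galois conjugates of $\chi_g$, and the untwisted index is $-2$. Inserting these into (2.2) gives the quiver. Each brane $(p,j)$ has self-intersection $-2$. Two distinct branes $(p,j)$ and $(q,j')$ have intersection number one exactly in the following cases, and zero otherwise:

- $p=q$;
- $q-p$ spans a $\tau$-line and $j'-j-\omega(p,q)\equiv\pm2 \pmod 5$;
- $q-p$ spans a $\tau'$-line and $j'-j-\omega(p,q)\equiv\pm1 \pmod 5$.

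### 5.2. A basis of charges

Consider the 25 branes at the five points $0,\pm x,\pm y$. The Gram matrix of the five vectors $\psi_p$ splits into an odd and an even block. From (5.2), the odd block has determinant $D_-=\sqrt5\,\tau^{-3}$.

The even block has off-diagonal entry $w=\bar\zeta\tau'+\zeta\tau$, with $|w|^2=3+\tau$ and $w+\bar w=\tau-1$. Its determinant is

$$D_+=\det\begin{pmatrix}3&\sqrt2\,\tau&\sqrt2\,\tau\\ \sqrt2\,\tau&3+\tau&w\\ \sqrt2\,\tau&\bar w&3+\tau\end{pmatrix}=3(3+\tau)(2+\tau)-4\tau^2(3+\tau)+2\tau^2(\tau-1)=5.\tag{5.3}$$

The product $D_+D_-=5\sqrt5\,\tau^{-3}$ has norm $5^6$ from $\mathbb Q(\zeta)$ to $\mathbb Q$.

The twisted charges of these branes span a free $\mathbb Z[\zeta]$-module of rank five. By (2.2), the twisted part of the intersection form is $-\frac15{\rm Tr}_{\mathbb Q(\zeta)/\mathbb Q}(\cdot,\cdot)$. Since $\mathbb Q(\zeta)$ has discriminant $5^3$, this rank 20 lattice has determinant

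$$5^{-20}\cdot(5^3)^5\cdot5^6=5.$$

The combinations with zero untwisted charge are the vectors $\sum_pc_p\psi_p$ for which $\sum_pc_p$ is divisible by $1-\zeta$. They form a sublattice of index five, so their determinant is $5^3$.

Take $v$ to be a simple root of $A_4$, and add one fractional instanton for each of the other three simple roots. As in (4.3), the total determinant is

$$5^3\cdot\frac{\det A_4}{5^4}=1.$$

These 28 branes therefore generate $\Gamma^{4,20}$. They obey four relations, which say that the sum over $j$ is the same at all five points. Removing one brane at each of $\pm x,\pm y$ leaves a basis of 24 fractional instantons.

## 6. Conclusions

Asymmetric rotations exchange flat branes with different gauge fluxes, as found in [2], but these branes do not exhaust the D-brane content. We have shown that the same rotations fix noncommutative instantons, which are the fractional branes of the orbifold. Their bound states define a K3 geometry. For all cyclic asymmetric orbifolds of $T^4$ of K3 type, this yields the full charge lattice and the BPS spectrum.

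The construction does not cover the $A_1^4$ torus, whose roots are all isolated. For chiral or non-cyclic groups we have treated the lift that fixes an instanton, and not other choices of shifts or discrete torsion. Higher-dimensional tori and explicit boundary states for (3.5) also remain open. In type I compactifications, the new branes could be combined with the flat branes of [2,10] to search for further solutions of the tadpole conditions.

## References

[1] K. S. Narain, M. H. Sarmadi, C. Vafa, *Asymmetric orbifolds*, Nucl. Phys. B288 (1987) 551.

[2] R. Blumenhagen, L. Görlich, B. Körs, D. Lüst, *Asymmetric orbifolds, noncommutative geometry and type I string vacua*, hep-th/0003024.

[3] I. Brunner, A. Rajaraman, M. Rozali, *D-branes on asymmetric orbifolds*, hep-th/9905024.

[4] P. Wei, Y. Zheng, *On the absence of symmetric simple conformal boundary conditions*, arXiv:2512.23976.

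[5] M. R. Gaberdiel, S. Schäfer-Nameki, *D-branes in an asymmetric orbifold*, hep-th/0210137.

[6] M. Bianchi, *Bound-states of D-branes in L-R asymmetric superstring vacua*, arXiv:0805.3276; M. Bianchi, G. Bossard, *Non-geometric BPS branes on T-folds*, arXiv:2310.11512.

[7] J. A. Harvey, G. Moore, C. Vafa, *Quasicrystalline compactification*, Nucl. Phys. B304 (1988) 269; Z. K. Baykara, H.-C. Tarazi, C. Vafa, *The quasicrystalline string landscape*, arXiv:2406.00129.

[8] M. R. Gaberdiel, R. Volpato, *Mathieu moonshine and orbifold K3s*, arXiv:1206.5143.

[9] R. Volpato, *On symmetries of ${\cal N}=(4,4)$ sigma models on $T^4$*, arXiv:1403.2410.

[10] A. Wendels, *D-branes and orientifolds on quasicrystalline orbifold backgrounds*, arXiv:2609.35997.

[11] T. Beckmann, G. Oberdieck, *Equivariant categories of symplectic surfaces and fixed loci of Bridgeland moduli spaces*, arXiv:2006.13899.

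[12] N. Nekrasov, A. Schwarz, *Instantons on noncommutative $\mathbb R^4$, and (2,0) superconformal six dimensional theory*, hep-th/9802068; N. Seiberg, E. Witten, *String theory and noncommutative geometry*, hep-th/9908142.

[13] M. R. Douglas, *D-branes, categories and ${\cal N}=1$ supersymmetry*, hep-th/0011017; P. S. Aspinwall, *D-branes on Calabi–Yau manifolds*, hep-th/0403166.

[14] G. L. Nipp, *Quaternary Quadratic Forms*, Springer (1991).

[15] V. V. Nikulin, *Integral symmetric bilinear forms and some of their applications*, Math. USSR Izv. 14 (1980) 103, Corollary 1.13.5.

[16] D. Orlov, *Derived categories of coherent sheaves on abelian varieties and equivalences between them*, alg-geom/9712017; V. Golyshev, V. Lunts, D. Orlov, *Mirror symmetry for abelian varieties*, math/9812003.

[17] T. Bridgeland, *Stability conditions on K3 surfaces*, math/0307164.

[18] H. Minamide, S. Yanagida, K. Yoshioka, *Some moduli spaces of Bridgeland's stability conditions*, arXiv:1111.6187; K. Yoshioka, *Bridgeland's stability and the positive cone of the moduli spaces of stable objects on an abelian surface*, arXiv:1206.4838.

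[19] S. Mukai, *Semi-homogeneous vector bundles on an abelian variety*, J. Math. Kyoto Univ. 18 (1978) 239; K. Yoshioka, *Moduli spaces of stable sheaves on abelian surfaces*, math/0009001; S. Yanagida, K. Yoshioka, *Semi-homogeneous sheaves, Fourier–Mukai transforms and moduli of stable sheaves on abelian surfaces*, arXiv:0906.4603.

[20] M. R. Gaberdiel, A. Taormina, R. Volpato, K. Wendland, *A K3 sigma model with $\mathbb Z_2^8:M_{20}$ symmetry*, arXiv:1309.4127.

[21] M. R. Douglas, G. Moore, *D-branes, quivers, and ALE instantons*, hep-th/9603167; T. Bridgeland, A. King, M. Reid, *The McKay correspondence as an equivalence of derived categories*, J. Amer. Math. Soc. 14 (2001) 535.

[22] A. King, *Moduli of representations of finite dimensional algebras*, Quart. J. Math. 45 (1994) 515; D. Halpern-Leistner, *On the structure of instability in moduli theory*, arXiv:1411.0627; see also Appendix A of P. Belmans et al., arXiv:2210.00033.

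[23] T. Bridgeland, *Equivalences of triangulated categories and Fourier–Mukai transforms*, Bull. London Math. Soc. 31 (1999) 25; A. Căldăraru, *Derived categories of twisted sheaves on Calabi–Yau manifolds*, thesis, Cornell (2000).

[24] D. Huybrechts, P. Stellari, *Equivalences of twisted K3 surfaces*, math/0409030; D. Huybrechts, E. Macrì, P. Stellari, *Stability conditions for generic K3 categories*, math/0608430.

[25] A. Bayer, E. Macrì, *MMP for moduli of sheaves on K3s via wall-crossing*, arXiv:1301.6968.
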